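\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,enumitem}
\usepackage[top=3.5cm, bottom=3cm, left=3.25cm, right=3.25cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}}

\title[Localizations of strongly $F$-regular rings]{Localizations of strongly $F$-regular rings\\ need not be finitely generated $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
    Over an $F$-finite regular ring $R$, the localization $R_f$ is generated by $1/f$ as a module over the ring of differential operators.
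    We show that this fails for strongly $F$-regular rings, and that $R_f$ need not even be finitely generated.
    Our examples are isolated hypersurface singularities in every prime characteristic.
    They have dimension three, which is optimal over an algebraically closed field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note studies generators of the localization $R_f$ as a module over the ring $D(R)$ of differential operators, where $R$ is a singular ring of characteristic $p>0$.
These modules are the terms of the \v{C}ech complex, so their finiteness is the starting point for applying $D$-modules to local cohomology.
Finite generation has been proved for several classes of mild singularities.
We decide the question for strongly $F$-regular rings.

\subsection{What is known}
\label{sec:intro_known}

Let $R$ be a polynomial or power series ring over a perfect field of characteristic $p$.
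By work of B{\o}gvad and Lyubeznik, $R_f$ has finite length over $D(R)$ \cite{Bogvad:1995,Lyubeznik:1997}.
\`{A}lvarez Montaner, Blickle and Lyubeznik proved that $1/f$ is a generator, in fact over any $F$-finite regular ring \cite{ABL:2005}.

This theorem survives on certain singular rings.
Takagi and Takahashi established it for graded rings of finite $F$-representation type \cite{Takagi/Takahashi:2008}.
\`{A}lvarez Montaner, Huneke and N\'{u}\~{n}ez-Betancourt treated direct summands of regular rings \cite{AHN:2017}.
Holonomic modules and Bernstein--Sato roots have since been developed for rings of these two kinds \cite{AHJNTW:2021,JNQ:2023}.

Some hypothesis on the singularities is needed.
If a graded domain has no differential operators of negative degree, then $R_f$ is not finitely generated for any homogeneous $f$ of positive degree.
The prototype is the cubic cone of Bernstein--Gelfand--Gelfand \cite{BGG:1972}.

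Strong $F$-regularity is the natural hypothesis which removes this obstruction.
Indeed, Smith showed that an $F$-finite, $F$-split domain is strongly $F$-regular exactly when it is a simple $D(R)$-module \cite{Smith:1995}.
Singh and Swanson found strongly $F$-regular hypersurfaces with a local cohomology module having infinitely many associated primes \cite{Singh/Swanson:2004}, so $R_f$ can have infinite length.
As $D(R)$ is not Noetherian, this does not decide finite generation.
To our knowledge, it was open whether $R_f$ is always finitely generated, or generated by $1/f$, over a strongly $F$-regular ring.

\subsection{What we do}
\label{sec:intro_what_we_do}

We answer both questions negatively.

\subsubsection{Failure of finite generation}

Our main result is the following:

\begin{theorem}
    \label{introthm:main}
    Let $k$ be a perfect field of characteristic $p>0$.
    Choose a squarefree form $g\in k[x,y]$ of degree $\delta\geq 12$, and consider the graded ring
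    \begin{displaymath}
        R=k[x,y,u,v]/(uv-g), \qquad \deg x=\deg y=1,\quad \deg u=\deg v=\delta/2 .
    \end{displaymath}
    Then $R$ is a strongly $F$-regular domain of dimension three with an isolated singularity.

    Let $f\in R$ be homogeneous, and view it as a Laurent polynomial in $u$ over $k(x,y)$ by substituting $v=g/u$.
    If it has a simple nonzero root in an algebraic closure of $k(x,y)$, then neither $R_f$ nor $H^1_{(f)}(R)$ is a finitely generated $D(R)$-module.
\end{theorem}

See Lemma~\ref{lem:F_regular} and Theorem~\ref{thm:not_finitely_generated}.
For instance, one can take $\delta=12$ and $f=u+x^6$.
The condition on $f$ holds for a general element of any degree $\delta/2+i$ with $i\geq 0$ an integer.
Over $\mathbb{F}_p$, the ring $R$ can be chosen factorial.
See Example~\ref{ex:choices}.

Since $R$ is a simple $D(R)$-module, it has operators of arbitrarily negative degree.
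We show that all operators of sufficiently negative degree miss one particular summand of the Frobenius pushforward.
There are three steps:
\begin{itemize}
    \item (Sequences) A nonzero sequence killed by a power of the difference operator cannot vanish for long on two interlaced arithmetic progressions. See Lemma~\ref{lem:sequences}.
    \item (Symbols) The torus acting on $u$ and $v$ splits $F^e_\ast R$ into summands indexed by $\mathbb{Z}/p^e\mathbb{Z}$. Consider the summand with index $-1/2$, or $-1/3$ if $p=2$. An operator entering or leaving it induces an operator on $\mathbb{P}^1$ whose symbol vanishes to high order at the zeros of $g$. This bounds its degree from below, independently of $e$. See Proposition~\ref{prop:invisible}.
    \item (Residues) The module $R_f$ has elements of arbitrarily negative degree with a nonzero component of that index. See Section~\ref{sec:localizations}.
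\end{itemize}

Two earlier works are close to the second step.
Frobenius pushforwards on hypersurfaces $uv=g$ were studied through matrix factorizations by Alhazmy and Katzman \cite{Alhazmy/Katzman:2019}.
Hara and Ohkawa related Frobenius summands of graded rings to the canonical degree of an orbifold curve \cite{Hara/Ohkawa:2020}.
Our degree bound can be read in that spirit, with orbifold points at the zeros of $g$.

Combining Theorem~\ref{introthm:main} with known results on surfaces gives a sharp statement:

\begin{corollary}
    \label{introcor:dimension}
    Let $k$ be an algebraically closed field of characteristic $p>0$.
    The following are equivalent for an integer $d\geq 0$:
    \begin{enumerate}
        \item \label{introcor:dimension1} $R_f=D(R)\cdot f^{-1}$ for every strongly $F$-regular domain $R$ of finite type over $k$ and of dimension $d$, and every nonzero $f\in R$
        \item \label{introcor:dimension2} $R_f$ is a finitely generated $D(R)$-module for every such $R$ and $f$
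        \item \label{introcor:dimension3} $d\leq 2$.
    \end{enumerate}
\end{corollary}

\subsubsection{Two-sided ideals}

Smith and Van den Bergh proved that $D(R)$ is a simple ring when $R$ is graded or complete local, strongly $F$-regular, and of finite $F$-representation type \cite{Smith/VandenBergh:1997}.
Our degree bound also shows that the last hypothesis cannot be dropped, and it gives an explicit ideal.

\begin{proposition}
    \label{introprop:not_simple}
    Let $R$ be as in Theorem~\ref{introthm:main}.
    For every integer $c>\delta/3$, the element $x^c$ generates a proper two-sided ideal of $D(R)$.
\end{proposition}

\section{Preliminaries}
\label{sec:prelim}

Throughout, $k$ is a perfect field of characteristic $p>0$, and $q$ denotes a power $p^e$ with $e\geq 1$.

\subsection{Differential operators}
\label{sec:prelim_operators}

Let $A$ be a domain which is essentially of finite type over $k$, or a complete local $k$-algebra with residue field $k$.
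Then $A$ is finite over $A^q$, and the ring of $k$-linear differential operators is
\begin{displaymath}
    D(A)=\bigcup_q \End_{A^q}(A).
\end{displaymath}
See e.g.\ \cite{Smith/VandenBergh:1997}.
An $A^q$-linear operator $\xi$ extends uniquely to the fraction field of $A$, linearly over $q$-th powers, by the rule $\xi(a/h^q)=\xi(a)/h^q$.
This makes $A_f$ a $D(A)$-module.

The submodules $D(A)f^{-n}$ form an ascending chain with union $A_f$.
Hence, $A_f$ is finitely generated if, and only if, $A_f=D(A)f^{-n}$ for some $n$.
Since $A$ is cyclic, it is equivalent that $H^1_{(f)}(A)=A_f/A$ be finitely generated.

The formation of $\End_{A^q}(A)$ commutes with localization, completion, and extension of $k$ to its algebraic closure.
If $A$ is of finite type and graded by a torsion-free abelian group, then every operator is a finite sum of homogeneous ones.

\subsection{Operators on the line}
\label{sec:prelim_line}

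Denote by $\partial^{(i)}$ the Hasse derivatives on $k[t]$, so that $\partial^{(i)}(t^s)=\binom{s}{i}t^{s-i}$.
Those with $0\leq i<q$ form a $k[t]$-basis of $\End_{k[t^q]}(k[t])$.
For these $i$, the function $\mathbb{Z}\to k$ given by $s\mapsto\binom{s}{i}$ has period $q$.

Let $\mathcal{O}(a)\to\mathcal{O}(a+E)$ be a differential operator on $\mathbb{P}^1$ of order exactly $n$.
Its \textbf{symbol} is a nonzero global section of
\begin{displaymath}
    \mathcal{H}om\big(\Omega_{\mathbb{P}^1}^{\otimes n}\otimes\mathcal{O}(a),\mathcal{O}(a+E)\big)\cong\mathcal{O}(E+2n).
\end{displaymath}
If the operator is written as $\sum_{i\leq n}a_i(t)\partial^{(i)}$ on an affine chart, then its symbol is given there by $a_n(t)$.

\subsection{The hypersurfaces}
\label{sec:prelim_rings}

\begin{notation}
    \label{not:ring}
    Let $R$, $g$ and $\delta$ be as in Theorem~\ref{introthm:main}.
    Set $S:=k[x,y]$, $K:=k(x,y)$ and $L:=K(u)$.
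    Then $R\subseteq R_u=S[u^{\pm 1}]$, and $L$ is the fraction field of $R$.

    Besides the \textbf{degree}, which takes values in $\frac12\mathbb{Z}$, we use the grading by \textbf{weight}.
    Here $x$ and $y$ have weight $0$, $u$ has weight $1$, and $v$ has weight $-1$.
    For $b\geq 0$, the part of weight $-b$ is $u^{-b}S$ in $R_u$, whereas in $R$ it is
    \begin{equation}
        \label{eq:negative_weight}
        v^bS=u^{-b}g^bS.
    \end{equation}
    Finally, set $\ell:=2$ if $p$ is odd, and $\ell:=3$ if $p=2$.
\end{notation}

\begin{lemma}
    \label{lem:F_regular}
    The ring $R$ is a strongly $F$-regular domain of dimension three, and it is regular away from the origin.
    If $g$ is irreducible over $k$, then $R$ is factorial.
\end{lemma}

\begin{proof}
    The polynomial $uv-g$ is irreducible.
    Since $g$ is squarefree and $k$ is perfect, the Jacobian criterion shows that the origin is the only singular point.

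    At the origin, we use the following criterion of Glassbrenner \cite{Glassbrenner:1996}.
    Let $(P,\mathfrak{n})$ be an $F$-finite regular local ring, let $P/(h)$ be a domain, and let $c\in P\setminus(h)$ be such that $(P/(h))_c$ is regular.
    If $ch^{q-1}\notin\mathfrak{n}^{[q]}$ for some $q$, then $P/(h)$ is strongly $F$-regular.
    Take $h=uv-g$ and $c=u$.
    As a polynomial in $u$ and $v$, the element $ch^{q-1}$ has the term $u^{q-1}v^{q-2}g$.
    Thus, it lies outside $(x^q,y^q,u^q,v^q)$ once $q>\delta$.

    If $g$ is irreducible, then $u$ is a prime element of $R$.
    As $R_u=S[u^{\pm1}]$ is factorial, so is $R$ by Nagata's criterion.
\end{proof}

\section{Degrees of differential operators}
\label{sec:degrees}

We prove the lower bound on degrees behind all of our results.
In this section, $k$ is algebraically closed.

\subsection{Sequences}
\label{sec:degrees_sequences}

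Let $T$ be the shift operator on functions $c\colon\mathbb{Z}\to k$, given by $(Tc)(s)=c(s+1)$.

\begin{lemma}
    \label{lem:sequences}
    Let $c\colon\mathbb{Z}\to k$ be a nonzero function with period $q$ such that $(T-1)^{n+1}c=0$.
    Let $\beta>0$ be an integer with $\ell\beta\equiv 1\pmod q$.
    \begin{enumerate}
        \item \label{lem:sequences1} If $c$ vanishes at $\mu$ consecutive integers, then $\mu\leq n$.
        \item \label{lem:sequences2} If $c(i)=c(i+\beta)=0$ for $\mu$ consecutive integers $i$, then $3\mu\leq 2n+1$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The recurrence $(T-1)^{n+1}c=0$ determines $c$ from any $n+1$ consecutive values.
    This gives \eqref{lem:sequences1}.

    For \eqref{lem:sequences2}, we may translate $c$ so that the vanishing holds for $0\leq i<\mu$.
    Define $\widetilde{c}(\sigma):=c(\beta\sigma)$.
    This function is nonzero because $\beta$ is invertible modulo $q$.
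    It is killed by $(T-1)^{n+1}$ because $T-1$ divides $T^\beta-1$.
    Moreover,
    \begin{displaymath}
        \widetilde{c}(\ell i)=c(i)=0 \quad\text{and}\quad \widetilde{c}(\ell i+1)=c(i+\beta)=0 \qquad (0\leq i<\mu).
    \end{displaymath}
    If $\ell=2$, then \eqref{lem:sequences1} gives $2\mu\leq n$, which is stronger than the claim.

    Suppose $\ell=3$, and let $\zeta\in k$ be a primitive cube root of unity.
    By the recurrence,
    \begin{displaymath}
        \Phi(z):=\sum_{\sigma\geq 0}\widetilde{c}(\sigma)z^\sigma=\frac{P(z)}{(1-z)^{n+1}}
    \end{displaymath}
    for a nonzero polynomial $P$ of degree at most $n$.
    Consider
    \begin{displaymath}
        \Psi(z):=\Phi(z)-\zeta^{-2}\Phi(\zeta z)=\sum_{\sigma\geq 0}(1-\zeta^{\sigma-2})\,\widetilde{c}(\sigma)z^\sigma .
    \end{displaymath}
    Its coefficients vanish for $\sigma<3\mu$.
    On the other hand, $\Psi\neq 0$, since $\Phi(z)$ has a pole at $z=1$ and $\Phi(\zeta z)$ does not.
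    Hence, $(1-z)^{n+1}(1-\zeta z)^{n+1}\Psi(z)$ is a nonzero polynomial of degree at most $2n+1$ which is divisible by $z^{3\mu}$.
\end{proof}

\subsection{Symbols}
\label{sec:degrees_symbols}

\begin{proposition}
    \label{prop:symbols}
    Let $\varphi\colon S\to S$ be a nonzero $S^q$-linear map which is homogeneous of degree $E$.
    Suppose $\varphi(g^bS)\subseteq g^{b'}S$ for integers $b,b'\geq 0$, at least one of which is an inverse of $\ell$ modulo $q$.
    Set $j:=b-b'$.
    Then
    \begin{displaymath}
        E+\frac{j\delta}{2}\geq-\frac{\delta}{6}.
    \end{displaymath}
\end{proposition}

\begin{proof}
    Choose $a$ such that $\varphi$ is nonzero on forms of degree $a$.
    By localization, $\varphi$ induces a nonzero differential operator $\mathcal{O}(a)\to\mathcal{O}(a+E)$ on $\mathbb{P}^1=\operatorname{Proj}(S)$.
    Let $n$ be its order.
    Fix a zero of $g$ in $\mathbb{P}^1$, and let $\nu$ be the order of vanishing of the symbol at this point.
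    We claim that
    \begin{equation}
        \label{eq:vanishing_order}
        \nu\geq\frac{n-1}{6}-\frac{j}{2}.
    \end{equation}

    After a linear change of coordinates, the point is $t=0$, where $t=y/x$.
    Define $\psi\colon k[t]\to k[t]$ by $\psi(h)=x^{-a-E}\varphi(x^ah)$.
    It is $k[t^q]$-linear, so $n<q$ and
    \begin{displaymath}
        \psi=\sum_{i=0}^{n}\sum_{r\geq 0}a_{i,r}\,t^r\partial^{(i)}, \qquad a_{i,r}\in k,\quad a_{n,\nu}\neq 0 .
    \end{displaymath}
    Put $m:=n-\nu$, and set $a_{i,r}=0$ for $r<0$.
    The coefficient of $t^{s-m}$ in $\psi(t^s)$ is
    \begin{displaymath}
        c(s):=\sum_{i=0}^{n}a_{i,i-m}\binom{s}{i}.
    \end{displaymath}
    This formula defines a function $c\colon\mathbb{Z}\to k$ with period $q$.
    Since $(T-1)^nc$ is the nonzero constant $a_{n,\nu}$, we have $c\neq 0$ and $(T-1)^{n+1}c=0$.

    There are two sources of zeros of $c$.
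    First, $\psi$ preserves $k[t]$, so
    \begin{equation}
        \label{eq:first_run}
        c(s)=0\qquad(0\leq s<m).
    \end{equation}
    Second, write $g(1,t)=t\,w(t)$ with $w(0)\neq 0$.
    For $s\geq b$, the polynomial $t^sw^{qb}$ is divisible by $g(1,t)^b$.
    By hypothesis, $\psi(t^sw^{qb})=w^{qb}\psi(t^s)$ is then divisible by $t^{b'}$, and hence so is $\psi(t^s)$.
    Therefore,
    \begin{equation}
        \label{eq:second_run}
        c(s)=0\qquad(b\leq s<b'+m).
    \end{equation}
    The two ranges, when nonempty, have lengths $m$ and $m-j$.
    By Lemma~\ref{lem:sequences}\eqref{lem:sequences1},
    \begin{displaymath}
        \max\{m,m-j\}\leq n.
    \end{displaymath}

    Next, set $\mu:=\min\{m,m-j\}$.
    We check that $3\mu\leq 2n+1$.
    We may assume $\mu>0$.
    Let $\beta>0$ be an inverse of $\ell$ modulo $q$.
    If $b\equiv\beta\pmod q$, then \eqref{eq:first_run} and \eqref{eq:second_run} give $c(i)=c(i+\beta)=0$ for $0\leq i<\mu$.
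    If $b'\equiv\beta\pmod q$, they give the same for $\max\{0,j\}\leq i<m$, which is again a range of length $\mu$.
    In both cases, Lemma~\ref{lem:sequences}\eqref{lem:sequences2} applies.

    Adding the bounds for the maximum and the minimum yields
    \begin{displaymath}
        2m-j\leq n+\frac{2n+1}{3}.
    \end{displaymath}
    As $m=n-\nu$, this is \eqref{eq:vanishing_order}.

    The symbol is a nonzero section of $\mathcal{O}(E+2n)$, and \eqref{eq:vanishing_order} holds at each of the $\delta$ distinct zeros of $g$.
    It follows that
    \begin{displaymath}
        E+\frac{j\delta}{2}\geq\frac{\delta(n-1)}{6}-2n=\Big(\frac{\delta}{6}-2\Big)n-\frac{\delta}{6}\geq-\frac{\delta}{6},
    \end{displaymath}
    where the last inequality uses $\delta\geq 12$.
\end{proof}

\subsection{Weight classes}
\label{sec:degrees_weights}

\begin{notation}
    \label{not:classes}
    For each $q$, there is a decomposition of $K(u^q)$-vector spaces
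    \begin{displaymath}
        L=\bigoplus_{\lambda\in\mathbb{Z}/q\mathbb{Z}}L_{q,\lambda},\qquad L_{q,\lambda}:=u^\lambda K(u^q).
    \end{displaymath}
    Let $\omega\in\mathbb{Z}/q\mathbb{Z}$ be the class with $\ell\omega=-1$.
    Denote by $\pi_q\colon L\to L$ the projection onto $L_{q,\omega}$.
\end{notation}

\begin{proposition}
    \label{prop:invisible}
    Let $\xi\in\End_{R^q}(R)$ be homogeneous of degree less than $-\delta/6$.
    Then $\pi_q\circ\xi=0$ and $\xi\circ\pi_q=0$ on $L$.
\end{proposition}

\begin{proof}
    Splitting $\xi$ into components, we may assume that it is also homogeneous of some weight $j$.
    For an integer $\lambda$, the space $L_{q,\lambda}$ is spanned over $L^q$ by $u^\lambda S$.
    Hence, $\xi(L_{q,\lambda})\subseteq L_{q,\lambda+j}$.
    It suffices to show that $\xi(u^\lambda S)=0$ whenever $\lambda$ or $\lambda+j$ represents $\omega$.

    We are free to change $\lambda$ by a multiple of $q$.
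    So assume that $b:=-\lambda$ and $b':=-\lambda-j$ are nonnegative.
    One of them is an inverse of $\ell$ modulo $q$.
    Define $\varphi\colon S\to S$ by
    \begin{displaymath}
        \xi(u^{-b}s)=u^{-b'}\varphi(s).
    \end{displaymath}
    Then $\varphi$ is $S^q$-linear and homogeneous of degree $E=\deg\xi-j\delta/2$.
    Since $\xi$ preserves $R$, we have $\varphi(g^bS)\subseteq g^{b'}S$ by \eqref{eq:negative_weight}.
    As $E+j\delta/2<-\delta/6$, Proposition~\ref{prop:symbols} forces $\varphi=0$.
\end{proof}

\section{Generators and ideals}
\label{sec:consequences}

We now prove the results stated in the introduction.

\subsection{Localizations}
\label{sec:localizations}

Fix an algebraic closure $\overline{K}$ of $K$.
The projection $\pi_q$ is $K$-linear, so it extends $\overline{K}$-linearly to $\overline{K}(u)=L\otimes_K\overline{K}$.

\begin{lemma}
    \label{lem:simple_pole}
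    If $h\in\overline{K}(u)$ has a simple pole at some $\alpha\in\overline{K}^\times$, then $\pi_q(h)\neq 0$ for every $q$.
\end{lemma}

\begin{proof}
    Represent $\omega$ by an integer, and suppose $\pi_q(h)=0$.
    Then
    \begin{displaymath}
        u^{-\omega-1}h=\sum_{i=0}^{q-2}u^ih_i(u^q)
    \end{displaymath}
    for some rational functions $h_i$ over $\overline{K}$.
    Expand both sides in $z:=u-\alpha$.
    Each $h_i(u^q)=h_i(\alpha^q+z^q)$ is a Laurent series in $z^q$, and each $u^i$ is a polynomial in $z$ of degree at most $q-2$.
    Thus, $z^{-1}$ does not occur on the right.
    It does occur on the left, which is a contradiction.
\end{proof}

\begin{theorem}
    \label{thm:not_finitely_generated}
    Let $f\in R$ be homogeneous for the grading by degree.
    Suppose that $f\in K[u^{\pm1}]$ has a simple root $\alpha\in\overline{K}^\times$.
    Then $R_f$ and $H^1_{(f)}(R)$ are not finitely generated $D(R)$-modules.
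\end{theorem}

\begin{proof}
    By Section~\ref{sec:prelim_operators}, it suffices to rule out that $R_f=D(R)f^{-n}$ for some $n$.
    Suppose this equality holds.
    It persists over the algebraic closure of $k$, so we may assume that $k$ is algebraically closed.

    Since $f\notin S$, we have $\deg f\geq\delta/2$.
    For an integer $N\geq 1$, consider the finite set
    \begin{displaymath}
        \Sigma_N:=\{u^if^{-2N},\ v^if^{-2N}\mid 0\leq i\leq N\}\subseteq R_f .
    \end{displaymath}
    Its elements are homogeneous of degree at most $-N\delta/2$.
    Fix $N$ so large that
    \begin{displaymath}
        -\frac{N\delta}{2}+n\deg f<-\frac{\delta}{6}.
    \end{displaymath}

    Each $h\in\Sigma_N$ can be written as $h=\xi_h(f^{-n})$ with $\xi_h\in D(R)$.
    Passing to a homogeneous component, we may assume that $\xi_h$ has degree $\deg h+n\deg f<-\delta/6$.
    Choose $q$ such that all the $\xi_h$ are $R^q$-linear.
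    By Proposition~\ref{prop:invisible}, $\pi_q$ vanishes on $\Sigma_N$, and hence on its $\overline{K}$-span.

    As $v=g/u$, this span contains $u^if^{-2N}$ for $-N\leq i\leq N$.
    In particular, it contains
    \begin{displaymath}
        u^{-N}(u-\alpha)^{2N-1}f^{-2N}.
    \end{displaymath}
    This function has a simple pole at $\alpha$, contrary to Lemma~\ref{lem:simple_pole}.
\end{proof}

\begin{example}
    \label{ex:choices}
    Let $i\geq 0$ be an integer.
    If $\delta$ is even, then Theorem~\ref{thm:not_finitely_generated} applies to $f=x^i(u+x^{\delta/2})$.
    If $p$ is odd, then it applies to $f=x^i(u+v)$ for every $\delta$, because $u^2+g$ is separable.
    Having a simple nonzero root is an open condition on the coefficients of $f$.
    So in these cases, the theorem applies to a general element of degree $\delta/2+i$.
    The assertion about general elements in the introduction is meant for these cases.
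    (If $p=2$ and $\delta$ is odd, then a homogeneous element is a power of $u$ times a polynomial in $u^2$, and it has no simple nonzero root.)

    Take $k=\mathbb{F}_p$, an irreducible form $g$ of degree $12$, and $f=u+x^6$.
    By Lemma~\ref{lem:F_regular}, this gives a factorial example in every characteristic.
\end{example}

\begin{remark}
    \hfill
    \begin{enumerate}
        \item The failure is local at the singular point. Indeed, $R_f/D(R)f^{-n}$ is a nonzero graded $R$-module for every $n$, so it remains nonzero after localizing at the origin. By Section~\ref{sec:prelim_operators}, the theorem also holds for the local ring at the origin and for its completion.
        \item We do not know the least value of $\delta$ for which the theorem holds.
    \end{enumerate}
\end{remark}

\begin{proof}[Proof of Corollary~\ref{introcor:dimension}]
    Clearly, $\eqref{introcor:dimension1}\implies\eqref{introcor:dimension2}$.

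    For $\eqref{introcor:dimension2}\implies\eqref{introcor:dimension3}$, suppose $d\geq 3$.
    Take $R$ as in Theorem~\ref{introthm:main} with $\delta=12$, and let $f=u+x^6$.
    The polynomial ring $A:=R[t_1,\ldots,t_{d-3}]$ is strongly $F$-regular of dimension $d$.
    Let $\rho\colon A\to R$ be the retraction sending each $t_i$ to zero.
    If $\xi\in\End_{A^q}(A)$, then $\rho\circ\xi|_R\in\End_{R^q}(R)$.
    Hence, $A_f=D(A)f^{-n}$ would imply $R_f=D(R)f^{-n}$, contrary to Theorem~\ref{thm:not_finitely_generated}.

    The implication $\eqref{introcor:dimension3}\implies\eqref{introcor:dimension1}$ follows from known results.
    Let $R$ be as in \eqref{introcor:dimension1} with $d\leq 2$.
    The vanishing of $R_f/D(R)f^{-1}$ can be checked after completing at each maximal ideal.
    Let $A$ be such a completion.
    If $d\leq 1$, then $A$ is regular because it is normal.
    If $d=2$, then $A$ is the ring of invariants of a finite linearly reductive group scheme acting on $k[[z_1,z_2]]$ \cite{LMM:2021}.
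    In either case, there is a finite extension $A\subseteq B$, with $B$ a power series ring over $k$, and an $A$-linear retraction $B\to A$.
    By \cite{ABL:2005}, $B_f=D(B)f^{-1}$.
    Composing operators with the retraction, as above and as in \cite{AHN:2017}, gives $A_f=D(A)f^{-1}$.
\end{proof}

\subsection{Two-sided ideals}
\label{sec:ideals}

\begin{proof}[Proof of Proposition~\ref{introprop:not_simple}]
    We may assume that $k$ is algebraically closed.
    Suppose $1=\sum_i\xi_i\,x^c\,\eta_i$ in $D(R)$.
    Passing to homogeneous components, we may assume that $\deg\xi_i+\deg\eta_i=-c<-\delta/3$ for every $i$.
    Then one of $\xi_i$ and $\eta_i$ has degree less than $-\delta/6$.
    Choose $q$ such that all these operators are $R^q$-linear.
    By Proposition~\ref{prop:invisible},
    \begin{displaymath}
        \pi_q=\sum_i(\pi_q\xi_i)\,x^c\,(\eta_i\pi_q)=0,
    \end{displaymath}
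    which is impossible because $L_{q,\omega}\neq 0$.
\end{proof}

\begin{remark}
    By the theorem of Smith and Van den Bergh recalled in the introduction, the rings of Theorem~\ref{introthm:main} do not have finite $F$-representation type.
\end{remark}

\end{document}
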